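\documentclass[twocolumn,aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\bp}{{\bm p}}
\newcommand{\bk}{{\bm k}}
\newcommand{\bq}{{\bm q}}
\newcommand{\bu}{{\bm u}}
\newcommand{\be}{{\bm e}}
\newcommand{\br}{{\bm r}}
\newcommand{\bL}{{\bm L}}
\newcommand{\bP}{{\bm P}}
\newcommand{\bs}{{\bm\sigma}}
\newcommand{\hz}{{\hat{\bm z}}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\st}[4]{{}^{#1}\!#2_{#3}^{[#4]}}

\begin{document}

\title{$J/\psi$ suppression in proton-nucleus collisions to all orders in the heavy quark velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Color Glass Condensate+Non-Relativistic QCD (CGC+NRQCD) description of color octet quarkonium production to all orders in the relative momentum of the heavy quarks and to finite $N_c$. For a collinear proton and at large $N_c$, we prove that the NRQCD ratio $R_{pA}$ of the $\st3PJ8$ channel does not approach 1 at high $p_\perp$, contrary to the accepted picture. The cause is independent hard scattering of the quark and the antiquark, which turns the velocity expansion into a series in $vp_\perp/m$. We sum this series in closed form and find its radius of convergence. We then prove that $R_{pA}\to1$ for every hadronization model that conserves probability, acts on pairs of bounded mass and satisfies one explicit nondegeneracy condition. For $N_c=3$ we obtain the color weights of single and double scattering. The usual product of dipoles overestimates single scattering in the dominant octet channels by a factor $8/5$.
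\end{abstract}

\maketitle

Forward $J/\psi$ production probes small $x$ gluons at a scale not far above the saturation momentum $Q_s$. To extract information about these gluons, one must control the conversion of the heavy $Q\bar Q$ pair into a bound state. Non-Relativistic QCD (NRQCD)~\cite{BBL} organizes this conversion in powers of the relative velocity $v$ and absorbs it into long distance matrix elements (LDMEs).

In proton-nucleus (p+A) collisions the pair also scatters many times, which is described by the Color Glass Condensate (CGC)~\cite{CGC}. The pair amplitude of Ref.~\cite{BGV} has been combined with the color evaporation model (CEM)~\cite{FW,DLM} and with NRQCD~\cite{KMV,MV}. Ma, Venugopalan and Zhang~\cite{MVZ} used the latter framework to compute
\begin{equation}
R_{pA}=\frac{d\sigma_{pA}}{A\,d\sigma_{pp}}
\end{equation}
for each channel. They argued that the band spanned by $\st3S18$, $\st1S08$ and $\st3PJ8$ brackets $R_{pA}$ whatever the hadronization mechanism. They also argued that all three ratios tend to 1 at high $p_\perp$, and fixed the nuclear area by this requirement.

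Later work improved the nuclear geometry and the color singlet correlators~\cite{GLM} and treated the $\chi_c$~\cite{HL}. These calculations remain at lowest order in $v$ in each channel, and they keep the octets at large $N_c$. Full wave functions have been used for singlet states~\cite{KTH,DKLMT,KLT}, where nuclear enhancement by double scattering is known~\cite{KLT,MS}.

Here we remove both restrictions on the octet channels. We find that the band of Ref.~\cite{MVZ} does not close at high $p_\perp$ in NRQCD, but that it does close once all orders in $v$ are included. The mechanism is a form of Landshoff's independent scattering~\cite{Landshoff}. Kinematic enhancements of relativistic corrections are known in other settings~\cite{BRW}, and keeping the relative momentum unexpanded is also the idea behind Ref.~\cite{MC}. To our knowledge, the enhancement found below has not been identified before.

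We first set up the formalism. We work at leading order in $\alpha_s$ with a collinear gluon from the proton, as in Refs.~\cite{GLM,HL} and in the high $p_\perp$ analysis of Ref.~\cite{MVZ}. Let $m$ be the quark mass, $z=1-\bar z$ its light cone momentum fraction and $\be$ the gluon polarization. Spin states of the pair are $2\times2$ matrices, with $1$ the singlet and $\bs$ the triplet. The $g\to Q\bar Q$ wave function at relative transverse momentum $\bu$ is~\cite{KTH}
\begin{equation}\label{psi}
\psi(z,\bu)=\frac{m\,\bs\!\cdot\!\be-(2z-1)\sigma_3\,\be\!\cdot\!\bu-i(\hz\!\times\!\be)\!\cdot\!\bu}{u^2+m^2}.
\end{equation}
If the target gives momentum $\bk$ to the quark and $\bk'$ to the antiquark, the outgoing pair with relative momentum $\bP$ is in the state
\begin{equation}\label{a}
a(\bk,\bk')=\psi(z,\bP-\bar z\bk+z\bk')-\psi(z,\bP).
\end{equation}
The scalar product is $\langle a|b\rangle=\frac12\int dz\,d^2\bP\,\Tr\,a^\dagger b$, and a sum over the two $\be$ is always implied.

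We describe hadronization by a target independent positive operator $H$, such that $\langle a|H|a\rangle$ is the probability for the state $a$ to become a $J/\psi$. In the CEM, $H$ is a constant below the open charm threshold. In NRQCD it is built from derivatives of a delta function at zero relative momentum. As in Refs.~\cite{MVZ,GLM,HL}, momentum lost to soft gluons is neglected.

For a target of area $S$ and $\bp=\bk+\bk'\equiv\bp_\perp$, the cross section is (Appendix~\ref{appA})
\begin{align}
\frac{d\sigma}{dy\,d^2\bp}&=\frac{\alpha_s}{8\pi^2}\,x_pg(x_p)\,S\,I(\bp),\nonumber\\
I&=\int d^2\bk\,d^2\tilde\bk\;{\cal C}\,
\langle a(\tilde\bk,\tilde\bk')|H|a(\bk,\bk')\rangle,\label{master}
\end{align}
where $\tilde\bk'=\bp-\tilde\bk$ and
\begin{align*}
{\cal C}&=\int_{x,y,x',y'}\frac{e^{-ik\cdot x-ik'\cdot y+i\tilde k\cdot x'+i\tilde k'\cdot y'}}{(2\pi)^6S}\,C^{[8]},\\
C^{[8]}&=\frac{4\big\langle\Tr[t^cV_xt^aV_y^\dagger]\,\Tr[t^cV_{x'}t^aV_{y'}^\dagger]^*\big\rangle}{N_c^2-1}.
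\end{align*}
Here $V$ is a fundamental Wilson line. The singlet correlator $C^{[1]}$ follows by replacing $t^c$ with $1/\sqrt{2N_c}$.

At large $N_c$, $C^{[8]}$ becomes a product of dipoles, $D(x-x')D(y-y')$~\cite{KMV}. Let $n$ be the Fourier transform of $D$, normalized to $\int d^2\bk\,n=1$. Then
\begin{equation}\label{largeN}
I=\int d^2\bk\;n(k)\,n(k')\,\Gamma(\bk,\bk'),\qquad\Gamma=\langle a|H|a\rangle .
\end{equation}
We use this form until stated otherwise.

We do not choose an initial condition for small $x$ evolution. At a fixed evolution rapidity, we assume only that $n$ is isotropic, bounded and non-negative, with a power tail:
\begin{equation}\label{tail}
\lim_{k\to\infty}\frac{n(tk)}{n(k)}=t^{-2-2\gamma},\qquad 0<\gamma\le1 .
\end{equation}
Logarithmic factors are thus allowed. We also assume that the nuclear and proton tails have a limiting ratio $\lambda$, and impose the normalization condition of Ref.~\cite{MVZ},
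\begin{equation}\label{norm}
\lambda=\lim_{k\to\infty}\frac{n_A(k)}{n_p(k)},\qquad\frac{\lambda S_A}{AS_p}=1 .
\end{equation}
The value used there is $\lambda=2$.

Consider first the lowest order in $v$. Put $\bL=(\bk'-\bk)/2$ and $\Phi=1/(L^2+m^2)$. Up to LDMEs and a common constant, the $\st1S08$ and $\st3S18$ weights are $L^2\Phi^2$ and $2L^4\Phi^2/m^2$. The $\st3PJ8$ weight, summed over $J$, is
\begin{equation}\label{GP}
\Gamma_P=L^2\Phi^2\Big(\frac3{m^2}-4\Phi+8m^2\Phi^2\Big)+2\Phi^4(\bL\!\cdot\!\bp)^2 .
\end{equation}
The argument for $R_{pA}\to1$ in Ref.~\cite{MVZ} retains only the regions where $\bk$ or $\bk'$ is small. In these regions $\Gamma_P\simeq12/(m^2p^2)$. For $\bk\simeq\bk'\simeq\bp/2$, however, the last term of Eq.~\eqref{GP} is of order $p^2/m^6$. This gain of $p^4$ makes up for the cost of a second hard scattering.

We prove in Appendix~\ref{appB} that the two $S$-wave ratios do tend to 1, whereas
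\begin{align}
R_{pA}(\st3PJ8)&=\frac{1+\delta_A}{1+\delta_p}\,[1+o(1)],\nonumber\\
\delta_T&=\frac{16^\gamma\pi\,p^4n_T(p)}{9m^2}\,F,\qquad T=p,A,\label{RP}
\end{align}
as $p\to\infty$. At this order $F=1$, and $\delta_A/\delta_p\to\lambda$.

The McLerran-Venugopalan model has the tail $n\to Q_s^2/(2\pi k^4)$, so $\delta=8Q_s^2/(9m^2)$ is independent of $p$. For $Q_{s,p}^2=0.2$~GeV$^2$ and $m=1.5$~GeV, the limit of $R_{pA}$ is $1.07$ for $\lambda=2$ and $1.37$ for $\lambda=6$. For a tail with $\gamma<1$, such as evolution produces in the geometric scaling window, $\delta$ grows with $p$ and $R_{pA}\to\lambda$. No choice of $S_A$ brings all three channels to 1.

The last term of Eq.~\eqref{GP} comes from differentiating Eq.~\eqref{a} with respect to $z$. Each further derivative brings another power of $p$, so higher orders in $v$ are enhanced more strongly still. To sum them, let $H$ project on the triplet $P$-wave states $q_i\sigma_jf(q)$, where $\bq$ is the relative momentum in the pair rest frame. Take $f$ to be real and bounded, with $\int d^3\bq\,q^2f\neq0$ and with support ending at $q=q_0$.

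Now let $q_0/m\to0$ and $p/m\to\infty$, holding $q_0p/m^2$ and the shape of $f$ fixed. We prove in Appendix~\ref{appC} that Eq.~\eqref{RP} holds in this limit, with
\begin{equation}\label{F}
F=\frac{3m^4}{\pi}\int d^2\br\;r_\parallel^2\,K_0^2(mr)\,
\rho^2\!\Big(\frac{\br\cdot\bp}{2m}\Big),
\end{equation}
where $r_\parallel=\br\cdot\bp/p$ and
\[
\rho(t)=\frac{\int d^3\bq\;q_3f(q)\sin(q_3t)}{t\int d^3\bq\;q_3^2f(q)} .
\]
The function $t\rho(t)$ is the radial wave function, normalized to unit slope at the origin. A pair of transverse size $\br$ therefore probes the wave function at the longitudinal distance $\br\cdot\bp/2m$, which need not be small. The same $z$-dependent phase occurs in off-forward exclusive production~\cite{BGP}.

Writing $\rho^2(t)=\sum_jc_jt^{2j}$, we obtain the most enhanced term at every order in $v$:
\begin{align}
F&=\sum_{j\ge0}\frac{3\,[(j+1)!]^2}{2j+3}\,c_j\Big(\frac{p}{2m^2}\Big)^{2j}\nonumber\\
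&=1-\frac{3\langle q^2\rangle p^2}{25m^4}+\dots,\label{series}
\end{align}
with $\langle q^2\rangle=\int d^3\bq\,q^4f/\int d^3\bq\,q^2f$. The radius of convergence is exactly $p_c=2m^2/q_0$. If $q_0$ is set by the open charm threshold, $p_c\approx4$~GeV. This number is only indicative, since $q_0/m$ is then not small, but it lies within the range where CGC+NRQCD is compared with data.

The integral in Eq.~\eqref{F} remains finite beyond $p_c$. For $p\gg p_c$,
\begin{equation}\label{Flarge}
F\simeq\frac{12\pi m^6}{p^3}\int_{-\infty}^\infty dt\,t^2\rho^2(t),
\end{equation}
so the resummation drives $\delta$ to zero and restores $R_{pA}\to1$.

This last conclusion needs neither small velocities nor a particular wave function. A probability cannot exceed one, so a physical hadronization operator satisfies $0\le H\le1$. A truncated NRQCD series does not. Let $H$ be \emph{any} such operator supported on pair masses below some $M_0$, and define the single scattering weight $\Gamma_1=\Gamma(\bp,0)+\Gamma(0,\bp)$. If $\liminf p^2\Gamma_1>0$, then
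\begin{equation}\label{thm}
I=n(p)\,\Gamma_1(\bp)\,[1+o(1)],\qquad R_{pA}\to1 .
\end{equation}
The proof is in Appendix~\ref{appB}. The condition on $\Gamma_1$ fails only if $H$ annihilates three explicit states given there, one of which is $\psi$. It holds for the CEM, and for the $P$-wave model above at small $q_0$. Equation~\eqref{norm} is thus the correct normalization for this entire class of models, with any mixture of partial waves.

Rapidity distributions are affected as well. Let $n(k)=\hat n(k/Q_s)/Q_s^2$ and $\Gamma_0=\langle\psi|H|\psi\rangle$. As $Q_s/m\to\infty$,
\begin{equation}\label{dense}
\int d^2\bp\,I\to
\begin{cases}
\Gamma_0, & 0\le H\le1,\\[2pt]
\dfrac{8\pi}{3m^4}\displaystyle\int d^2\bk\,k^2\hat n^2, & \Gamma=\Gamma_P .
\end{cases}
\end{equation}
A triplet $P$-wave operator has $\Gamma_0=0$ by parity, and its yield then falls at least as fast as $Q_s^{-2}\ln Q_s$. The nonzero limit of the NRQCD $P$-wave is an artifact of the expansion. For every bounded model with $\Gamma_0>0$, the $p_\perp$-integrated $R_{pA}$ tends to $S_A/(AS_p)$ when both targets are dense.

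We now turn to finite $N_c$, in the Gaussian approximation for the target. Such corrections have been studied for open pairs~\cite{FGV} and for singlet quarkonia~\cite{GLM,HL}, but were taken to be absent for the octets~\cite{GLM}. In fact they are large. At first order in the target density, Eq.~\eqref{master} equals Eq.~\eqref{largeN} multiplied by
\begin{equation}\label{single}
\frac{N_c^2-4}{N_c^2-1}=\frac58\quad\text{or}\quad\frac{N_c^2}{N_c^2-1}=\frac98 .
\end{equation}
The first factor applies to $\st1S08$ and $\st3PJ8$, and the second to $\st3S18$. These are the familiar $d^{abc}$ and $f^{abc}$ couplings of gluon fusion, which the product of dipoles does not distinguish. The first factor reduces the channels that dominate the spectra of Ref.~\cite{GLM}, which lie above the data at low $p_\perp$.

The color weight of double scattering can be found to all orders in $Q_s/m$. For $N_c=3$, Eqs.~\eqref{RP} and \eqref{F} retain their form, with an extra factor $W$ under the $\br$ integral:
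\begin{align}
W^{[8]}&=\frac{512-96D+D^{9/4}-12D^{5/2}}{360},\nonumber\\
W^{[1]}&=\frac{64+24D-D^{9/4}-6D^{5/2}}{144},\label{W}
\end{align}
where $D=D(r)$ is the dipole of the target in question. We derive Eq.~\eqref{W} in Appendix~\ref{appD} by the standard method of short distance singularities. Unlike in the large $N_c$ results, we do not bound the remainder there.

Since $9/8\le W^{[8]}\le64/45$, finite $N_c$ strengthens double scattering in the octet. The singlet weight $W^{[1]}$ applies to the $\chi_{cJ}$, for which $\delta$ is further multiplied by $0$, $3/4$ and $9/4$ for $J=0,1,2$. Double scattering therefore raises the singlet ratio $\chi_{c2}/\chi_{c1}$, and the resummation moderates this rise.

To summarize, the $P$-wave channel that helps define the $R_{pA}$ band of Ref.~\cite{MVZ} contains a double scattering term that survives at high $p_\perp$. This term is the first of a series in $vp_\perp/m$, whose sum is Eq.~\eqref{F}. With all orders kept, the high $p_\perp$ limit and the dense limit of $R_{pA}$ are independent of hadronization, under the conditions stated for Eqs.~\eqref{thm} and \eqref{dense}. Equation~\eqref{master} applies at all $p_\perp$ and at finite $N_c$.

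Several things remain to be done. We have made no comparison with data, and our limits do not determine $R_{pA}$ at moderate $p_\perp$. The curves of Ref.~\cite{MVZ} retain the transverse momentum of the proton's gluon. This adds a single scattering contribution that we expect to dilute $\delta$ and that we have not analyzed. Radiative corrections and NRQCD operators containing gluon fields are also omitted. Finally, it would be useful to apply Eq.~\eqref{master} to the $\psi(2S)$, whose larger velocity should bring the breakdown of the expansion to lower $p_\perp$.

\appendix

\section{Derivation of Eqs.~(\ref{master}) and (\ref{GP})}\label{appA}

For a collinear gluon of color $a$, the amplitude of Ref.~\cite{BGV} is the Fourier transform of
\[
\psi(z,x-y)\,\big[V_xt^aV_y^\dagger-V_bt^aV_b^\dagger\big],\qquad b=zx+\bar zy .
\]
The two terms describe splitting before and after the target. Give $V$ and $V^\dagger$ the momenta $\bk$ and $\bk'$. With $\br=x-y$, the first term carries the relative phase $e^{i(\bar z\bk-z\bk')\cdot\br}$ and the second carries none. This gives Eq.~\eqref{a}.

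Projecting on color, applying $H$ and averaging over the target gives Eq.~\eqref{master}. The prefactor follows by comparing
\begin{equation}\label{psinorm}
\tfrac12\Tr\,\psi^\dagger\psi=\frac{2[m^2+(z^2+\bar z^2)u^2]}{(u^2+m^2)^2}\le\frac2{u^2+m^2}
\end{equation}
with the splitting probability per $dz\,d^2\bu$, which is $\alpha_s/8\pi^2$ times the left-hand side.

In the pair rest frame, $E=\sqrt{m^2+q^2}$, $\bP=\bq_\perp$ and $2z-1=q_3/E$. The state normalized with the measure $d^3\bq$ is $\tilde a=\sqrt{\cal J}\,U_zaU_{\bar z}$, where ${\cal J}=(m^2+P^2)/2E^3$ and
\[
U_z=\frac{m+2zE-i\bs\cdot(\hz\times\bP)}{\sqrt{(m+2zE)^2+P^2}}
\]
is the Melosh rotation~\cite{HIKT}. The second term of Eq.~\eqref{a} becomes
\begin{equation}\label{even}
\tilde\psi=\frac1{\sqrt{2E^3}}\Big[\bs\cdot\be-\frac{(\bs\cdot\bq)(\bq\cdot\be)}{E(E+m)}\Big].
\end{equation}
This is even in $\bq$ and has no $P$-wave component.

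In the first term of Eq.~\eqref{a}, the argument of $\psi$ is
\begin{equation}\label{u}
\bu=\bP+z\bp-\bk=\bL+\bq_\perp+\frac{q_3}{2E}\,\bp .
\end{equation}
Setting $\bq=0$ gives the $S$-wave weights. To first order in $\bq$, the rotation acts as $X\to X-\frac i{2m}\{\bs\cdot(\hz\times\bq),X\}$. The triplet part of $\sqrt{2m}\,\partial\tilde a/\partial q_i$ at $\bq=0$ is then $\bs\cdot{\bm T}_i$, with
\begin{align}
{\bm T}_3&=-\frac\Phi m(\be\!\cdot\!\bL)\,\hz-\Phi^2(\bL\!\cdot\!\bp)\,\be,\label{T}\\
{\bm T}_i&=-\frac\Phi m\,[(\hz\!\times\!\be)\!\cdot\!\bL]\,\hz\!\times\!\hat{\bm\imath}-2m\Phi^2L_i\,\be,\nonumber
\end{align}
for $i=1,2$. Summing over $\be$,
\begin{align*}
|{\bm T}_3|^2&=L^2\Phi^2/m^2+2\Phi^4(\bL\cdot\bp)^2,\\
|{\bm T}_1|^2+|{\bm T}_2|^2&=L^2\Phi^2\,(2/m^2-4\Phi+8m^2\Phi^2),
\end{align*}
which add up to Eq.~\eqref{GP}. As a check, single scattering ($\bp=\pm2\bL$) gives $\Gamma_P/(L^2\Phi^2)=(7m^2+3L^2)\Phi/m^2$. At $L=0$ this is the known ratio $7/m^2$ of $\st3PJ8$ to $\st1S08$ production in gluon fusion~\cite{BR}.

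\section{Derivation of Eqs.~(\ref{RP}), (\ref{thm}) and (\ref{dense})}\label{appB}

We use two standard properties of functions obeying Eq.~\eqref{tail}~\cite{BGT}. The limit is uniform for $t\ge\epsilon>0$, and $p^2n(p)\ln p\to0$. Below, $c$ denotes constants independent of $p$, and $c_\epsilon$ may also depend on $\epsilon$.

Divide the $\bk$ plane into two end regions, $k'<\epsilon p$ and $k<\epsilon p$, and the remainder ${\cal M}$. We take $p\to\infty$ first and $\epsilon\to0$ afterwards. In an end region, the hard factor equals $n(p)[1+O(\epsilon)+o(1)]$ and the soft factor integrates to $1-o(1)$.

In ${\cal M}$, both factors are at most $c_\epsilon n(p)$, so
\begin{equation}\label{M1}
\int_{\cal M}n(k)n(k')\le c_\epsilon n(p)\int_{k>\epsilon p}n(k)=o\big(n(p)\big).
\end{equation}
For any $\bk_0$, split ${\cal M}$ at $|\bk-\bk_0|=p$ and use Eq.~\eqref{M1} outside this circle. Uniformly in $\bk_0$,
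\begin{align}
\int_{\cal M}\frac{n(k)n(k')}{(\bk-\bk_0)^2+m^2}
&\le c_\epsilon n^2(p)\ln\!\Big(1+\frac{p^2}{m^2}\Big)+\frac{o(n(p))}{p^2}\nonumber\\
&=o\big(n(p)/p^2\big).\label{M2}
\end{align}

\emph{NRQCD weights.} The $\st3S18$ weight is bounded and tends to a constant in the end regions. The $\st1S08$ weight is at most $\Phi$ and is of order $1/p^2$ in the end regions. By Eqs.~\eqref{M1} and \eqref{M2}, ${\cal M}$ is negligible for both, and $R_{pA}\to1$.

For $\Gamma_P$, the two end regions give $24n(p)/(m^2p^2)$. The first term of Eq.~\eqref{GP} is at most $7\Phi/m^2$, so it is negligible in ${\cal M}$. In the second term, $n(k)n(k')/n^2(p/2)$ is bounded on ${\cal M}$ and tends to 1 at fixed $\bL$. Moreover,
\[
\int d^2\bL\;2\Phi^4(\bL\cdot\bp)^2=\pi p^2\!\int_0^\infty\!\frac{s\,ds}{(s+m^2)^4}=\frac{\pi p^2}{6m^4}.
\]
Dominated convergence then gives
\begin{equation}\label{IP}
I=\Big[\frac{24\,n(p)}{m^2p^2}+\frac{\pi p^2n^2(p/2)}{6m^4}\,F\Big][1+o(1)]
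\end{equation}
with $F=1$. Using $n(p/2)\simeq2^{2+2\gamma}n(p)$ and Eq.~\eqref{norm}, we obtain Eq.~\eqref{RP}.

\emph{Bounded operators.} Let $\Omega$ be the region of pair mass below $M_0$. On $\Omega$ we have $z,\bar z\ge z_0=m^2/M_0^2$ and $P\le M_0/2$. The seminorm $\|a\|_H=\langle a|H|a\rangle^{1/2}$ is bounded by the $L^2(\Omega)$ norm. This is the only property of $H$ that we need.

Take $\epsilon<z_0/2$. In the end region $k'<\epsilon p$, the argument $\bu=\bP-\bar z\bp+\bk'$ obeys $u\ge z_0p/4$ for large $p$. Since $|\nabla_u\psi|\le c/u^2$,
\[
\|a(\bp-\bk',\bk')-a(\bp,0)\|_H\le c\,\epsilon/p\le c'\epsilon\,\Gamma_1^{1/2},
\]
where the last step uses the assumption on $\Gamma_1$. The other end region is analogous. Together they give $n(p)\Gamma_1[1+O(\epsilon)+o(1)]$.

In ${\cal M}$, Eqs.~\eqref{psinorm} and \eqref{u} give
\[
\Gamma\le2\Gamma_0+4\int_\Omega\frac{dz\,d^2\bP}{(\bk-\bP-z\bp)^2+m^2}.
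\]
By Eq.~\eqref{M2}, the second term contributes $o(n(p)/p^2)$. The first contributes $\Gamma_0\,o(n(p))$, and $\Gamma_1\to2\Gamma_0$. Both are therefore $o(n(p)\Gamma_1)$. Since $\Gamma_1$ does not depend on the target, Eq.~\eqref{thm} follows.

To make the assumption explicit, define
\[
\chi=(2z-1)\sigma_3\,\be\cdot\hat\bp+i(\hz\times\be)\cdot\hat\bp .
\]
On $\Omega$, up to $O(p^{-2})$,
\[
a(\bp,0)=-\psi+\frac{\chi}{\bar zp},\qquad a(0,\bp)=-\psi-\frac{\chi}{zp}.
\]
Hence $\liminf p^2\Gamma_1=0$ only if $H$ annihilates $\psi$, $\chi/z$ and $\chi/\bar z$ for both polarizations.

\emph{Dense limit.} Integrating over $\bp$ makes $\bk$ and $\bk'$ independent, each with density $n$. One of $z,\bar z$ is at least $1/2$, so $\bu$ has a probability density bounded by $4\sup n=c/Q_s^2$. Splitting at $u=Q_s$, the mean of $1/(u^2+m^2)$ is $O(Q_s^{-2}\ln Q_s)$.

By Eq.~\eqref{psinorm}, the mean of $\|a+\psi\|_H^2$ obeys the same bound. This gives the first line of Eq.~\eqref{dense}, and the stated rate when $\Gamma_0=0$. It also shows that the first term of $\Gamma_P$ drops out.

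The second term contributes $\int d^2\bL\,2\Phi^4L^2\,G(\bL)$, where
\[
G=\int d^2\bp\,(\hat\bL\cdot\bp)^2\,n(|\tfrac12\bp-\bL|)\,n(|\tfrac12\bp+\bL|).
\]
Because $p^2\le2k^2+2k'^2$, we have $G\le16\sup(k^2\hat n)<\infty$. Rescaling $\bp$ by $Q_s$ gives $G\to8\int d^2\bk\,k^2\hat n^2$ at fixed $\bL$. Dominated convergence and $\int d^2\bL\,2\Phi^4L^2=\pi/(3m^4)$ give the second line.

\section{Derivation of Eqs.~(\ref{F})--(\ref{Flarge})}\label{appC}

Normalize $f$ by $\int d^3\bq\,q_3^2f=1$; the normalization cancels in $R_{pA}$. Then $\int d^3\bq\,q^j|f|\le c\,q_0^{j-2}$. Let ${\bm A}_i$ be the triplet part of $\sqrt{2m}\int d^3\bq\,q_if\,\tilde a$, so that $\Gamma\propto\sum_i|{\bm A}_i|^2$. The term \eqref{even} drops out exactly. We set $m=1$ in the error estimates.

In the end regions, $u$ is of order $p$ and $\partial\bu/\partial\bq=O(p)$. The second $\bq$ derivatives of the scattered term in $\tilde a$ are therefore $O(1/p)$. Taylor's theorem gives ${\bm A}_i={\bm T}_i+O(q_0/p)$. Since $q_0\to0$, these regions reproduce the first term of Eq.~\eqref{IP}.

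In ${\cal M}$, put ${\bm w}=\bL+q_3\bp/2m$. Because $q_0p$ is fixed, $|{\bm w}-\bL|=O(1)$ and, by Eq.~\eqref{u}, $|\bu-{\bm w}|=O(q_0)$. The quantities $2z-1$, $U-1$ and $2m{\cal J}-1$ are also $O(q_0)$. Uniformly in $\bL$, the triplet part of the scattered term in $\sqrt{2m}\,\tilde a$ is thus
\[
\frac{m\,\bs\cdot\be}{w^2+m^2}+O\big(q_0\Phi^{1/2}\big).
\]
It follows that ${\bm A}_i=\delta_{i3}{\bm A}^0+O(\Phi^{1/2})$, with
\begin{align*}
{\bm A}^0&=m\,\be\int d^3\bq\,\frac{q_3f}{w^2+m^2}\\
&=-im\,\be\int\frac{d^2\br}{2\pi}\,e^{-i\bL\cdot\br}K_0(mr)\,t\rho(t)
\end{align*}
and $t=\br\cdot\bp/2m$.

The square of the error term is negligible by Eq.~\eqref{M2}. Its interference with ${\bm A}^0$ is then negligible by the Cauchy-Schwarz inequality. In the limit considered, $q_0{\bm A}^0$ is a fixed function of $\bL$ bounded by $c\,\Phi$. Dominated convergence therefore allows us to replace $n(k)n(k')$ by $n^2(p/2)$. Parseval's identity gives
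\[
\int d^2\bL\,|{\bm A}^0|^2=2m^2\!\int d^2\br\,K_0^2(mr)\,t^2\rho^2=\frac{\pi p^2}{6m^4}\,F .
\]
This proves Eq.~\eqref{IP} with the $F$ of Eq.~\eqref{F}.

For the series, we use
\[
\int_0^\infty dr\,r^{2j+1}K_0^2(r)=\frac{2^{2j-1}(j!)^4}{(2j+1)!}.
\]
After the angular integration this becomes
\[
\int d^2\br\;r_\parallel^{2j}K_0^2(mr)=\frac{\pi(j!)^2}{(2j+1)\,m^{2j+2}} .
\]
Together with $\rho=1-\langle q^2\rangle t^2/10+\dots$, it gives Eq.~\eqref{series}.

The function $t\rho(t)$ is the Fourier transform of $q_3\int d^2\bq_\perp f$. The support of the latter ends exactly at $\pm q_0$, because $\partial_{q_3}\int d^2\bq_\perp f=-2\pi q_3f(|q_3|)$. By the Paley-Wiener theorem~\cite{Boas}, $\rho^2$ is entire of exponential type $2q_0$, that is,
\[
\limsup_{j\to\infty}\,[(2j)!\,|c_j|]^{1/2j}=2q_0 .
\]
Since $\{[(j+1)!]^2/(2j)!\}^{1/2j}\to1/2$, the root test gives $p_c=2m^2/q_0$.

For $p\gg p_c$, substitute $r_\parallel=2mt/p$ in Eq.~\eqref{F}. Monotone convergence and $\int_{-\infty}^\infty ds\,K_0^2(m|s|)=\pi^2/2m$ give Eq.~\eqref{Flarge}.

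\section{Derivation of Eqs.~(\ref{single}) and (\ref{W})}\label{appD}

Write $N=N_c$, $\eta=\sqrt{N^2-1}$ and $D=e^{-C_Fs}$. A Gaussian average of Wilson lines with color charges $T_i$ equals $\exp(\sum_{i<j}T_i\!\cdot\!T_j\,s_{ij})$, acting on overall color singlets~\cite{BGV,DMXY}. For our four lines there are two singlets, in which the pair $(x,y)$ is in the state $1$ or $8$. In this basis,
\[
C^{[8]}=(e^{-h})_{88},\qquad C^{[1]}=(e^{-h})_{18}/\eta,
\]
with
\begin{gather*}
h={\sf A}(s_{xx'}+s_{yy'})+{\sf B}(s_{xy'}+s_{yx'})+{\sf C}(s_{xy}+s_{x'y'}),\\
{\sf A}=\frac1{2N}\begin{pmatrix}0&\eta\\\eta&N^2-2\end{pmatrix},\qquad
{\sf B}=\frac1{2N}\begin{pmatrix}0&-\eta\\-\eta&2\end{pmatrix},
\end{gather*}
and ${\sf C}=C_F-{\sf A}-{\sf B}$. The product of dipoles corresponds to ${\sf A}\to C_F$ and ${\sf B},{\sf C}\to0$. The Fourier transform of $-s$ is $n/C_F$ at first order in $s$, and also asymptotically at large momentum.

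At first order in $s$, the ${\sf C}$ term transfers no momentum. The other two give
\[
I=\frac{n(p)}{C_F}\Big[{\sf A}_{88}\Gamma_1+2{\sf B}_{88}\,\mathrm{Re}\,\langle a(0,\bp)|H|a(\bp,0)\rangle\Big].
\]
Under $\bL\to-\bL$ at fixed $\bp$, the $^1S_0$ and $^3P_J$ amplitudes are odd and the $^3S_1$ amplitude is even. The color factors are therefore ${\sf A}_{88}-{\sf B}_{88}=(N^2-4)/2N$ and ${\sf A}_{88}+{\sf B}_{88}=N/2$, in place of $C_F$. This is Eq.~\eqref{single}. For singlet $P$-waves the factor is $({\sf A}-{\sf B})_{18}/\eta=1/N$. At high $p$, single scattering selects pairs of size $1/p$, so further soft scattering does not change these factors.

Double hard scattering of a pair of size $r\sim1/m$ comes from the terms of $e^{-h}$ that are singular in two separations at once. There are two cases.

For $x\to x'$ and $y\to y'$, we have
\[
h\to{\sf A}(s_{xx'}+s_{yy'})+2s(r)(C_F-{\sf A}).
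\]
The two terms commute, so the coefficient of $s_{xx'}s_{yy'}$ is ${\sf A}^2e^{-2s(r)(C_F-{\sf A})}$.

For $x\to y'$ and $y\to x'$, the same holds with ${\sf B}$ in place of ${\sf A}$. The conjugate amplitude is now evaluated at $-\br$. As $t\rho(t)$ is odd, this term enters with a minus sign. The total weight is
\[
{\sf w}={\sf A}^2e^{-2s(C_F-{\sf A})}-{\sf B}^2e^{-2s(C_F-{\sf B})},
\]
in place of $C_F^2$.

For $N=3$, the eigenvalues and the elements of the corresponding projectors $\Pi$ are
\[
\begin{array}{c|cc|cc}
 &\multicolumn{2}{c|}{{\sf A}}&\multicolumn{2}{c}{{\sf B}}\\ \hline
\text{eigenvalue}&4/3&-1/6&2/3&-1/3\\
\Pi_{88}&8/9&1/9&2/3&1/3\\
\Pi_{18}/\eta&1/9&-1/9&-1/6&1/6\\
\text{exponential}&1&D^{9/4}&D&D^{5/2}
\end{array}
\]
so that
\begin{align*}
324\,{\sf w}_{88}&=512-96D+D^{9/4}-12D^{5/2},\\
324\,{\sf w}_{18}/\eta&=64+24D-D^{9/4}-6D^{5/2}.
\end{align*}
Dividing by $C_F$ and by the single scattering factors $5/6$ and $1/3$ gives Eq.~\eqref{W}.

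Finally, we decompose Eq.~\eqref{T} in $J$. Single scattering at large $L$ gives the tensor $\hat z_i\hat z_j$, of squared norm 1, and an antisymmetric tensor of squared norm 2. Its fractions in $J=0,1,2$ are thus $1/9$, $2/3$ and $2/9$. Double scattering gives $\hat z_ie_j$, with fractions $0$, $1/2$ and $1/2$. Their ratios are $0$, $3/4$ and $9/4$.

\end{document}
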